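\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\kk}{\Bbbk}
\newcommand{\hh}{\mathfrak H}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\sH}{\mathsf H}
\newcommand{\sm}{\mathsf m}
\newcommand{\sP}{\mathscr P}
\newcommand{\sE}{\mathscr E}
\newcommand{\rR}{\mathrm R}
\newcommand{\rZ}{\mathrm Z}
\newcommand{\eps}{\epsilon}
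\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Centers of cyclotomic Sergeev algebras as cohomology rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the even center of the generic cyclotomic Sergeev algebra of any level is, over $\ZZ[\frac12]$, the equivariant cohomology ring of a smooth affine variety of Calogero--Moser type with symplectic gauge group. We give a basis of the integral cohomology of this variety. In level one we obtain the spin analogue of the theorem of Lehn--Sorger and Vasserot on Hilbert schemes, and we realize the even center of every spin block of a symmetric group in odd characteristic as a cohomology ring.
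\end{abstract}

\maketitle

\section{Introduction}

The center of the group algebra of the symmetric group $\Sym_n$ has a geometric meaning. Lehn and Sorger \cite{LeS} and Vasserot \cite{Va} proved that its associated graded ring is the cohomology ring of the Hilbert scheme of $n$ points in the plane. Etingof and Ginzburg \cite{EtG} obtained the same ring from the Calogero--Moser space. In higher level, $\Sym_n$ is replaced by a degenerate cyclotomic Hecke algebra, whose center was found by Brundan \cite{Br}, and the Hilbert scheme is replaced by the Gieseker variety; see \cite{SVV,KS}. Recently Hu, Mathas, Shi and Webster \cite{HMSW} identified, over any field, the cohomology of a loop-free Nakajima quiver variety with the Jucys--Murphy center of a cyclotomic KLR algebra. They also identified the center of the generic Ariki--Koike algebra with the equivariant $K$-theory of the Gieseker variety.

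In spin representation theory, the corresponding objects are the Sergeev algebra and the cyclotomic quotients $\hh_n^g$ of Nazarov's affine Sergeev algebra \cite{Naz,BK,K}. Here only the algebraic half of the picture has been developed. Tysse and Wang \cite{TW} studied the graded center in level one. Ruff \cite{Ru} described the even center $\rZ(\hh_n^g)_{\bar0}$ in odd level. Li and Shi \cite{LS} constructed (super)symmetrizing forms, gave a basis of the even cocenter, and bounded the dimension of the even center in even level. The geometric theorems above do not apply to these algebras, which are governed by quiver Hecke superalgebras of non-symmetric types such as $B_\infty$ and $A_{2l}^{(2)}$ \cite{KKT}. We know of no earlier realization of their centers as cohomology rings, even in level one. In this paper we give such a realization in every level.

Fix a level $d=2m+\eps\geq1$, where $\eps\in\{0,1\}$. Let $(V,\omega)$ be a complex symplectic space of dimension $2n$, and put $G=\Sp(V)$. Write $A^*$ for the adjoint of $A\in\End V$, and set
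$$\fp=\{A\mid A^*=A\},\qquad \fk=\{A\mid A^*=-A\}.$$
For $u,w\in V$, let $u\otimes w$ be the operator $v\mapsto\omega(w,v)u$, and put $u\wedge w=u\otimes w-w\otimes u\in\fp$.

\begin{definition}\label{def}
Consider tuples consisting of $X\in\fp$, $Y\in\fk$ and vectors $u,u_1,\dots,u_m,w_1,\dots,w_m\in V$, where $u=0$ if $d$ is even. Put
$$\mu=[X,Y]+u\wedge Yu+\sum_{i=1}^m u_i\wedge w_i\in\fp,\qquad M_d(n)=\mu^{-1}(1)/G.$$
\end{definition}

The action of $G$ on $\mu^{-1}(1)$ is free, so $V$ defines a symplectic vector bundle $\cV$ on $M_d(n)$. We denote its Chern roots by $\pm\phi_1,\dots,\pm\phi_n$.

Let $\sP_n(d)$ be the set of finite multisets $\nu$ of non-negative integers such that $\sum_j(\lfloor\nu_j/d\rfloor+1)=n$. Let $\sE_n(d)$ consist of those $\nu$ whose entries are all even. We write $\sm_\nu$ for the monomial symmetric polynomial in $n$ variables whose nonzero exponents are the nonzero entries of $\nu$. Our first main result is the following.

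\begin{theorem}\label{cohomology}
The variety $M_d(n)$ is smooth, connected and affine, of dimension $2nd$. The classes $\sm_\nu(\phi)$, $\nu\in\sE_n(d)$, form a $\ZZ$-basis of $H^*(M_d(n);\ZZ)$. In particular, this ring is generated by the Chern classes of $\cV$, and
\begin{equation}\label{betti}
\sum_{n,i}\rank H^{i}(M_d(n))\,t^nq^{i/2}=\prod_{e=0,2,4,\dots}\frac1{1-t^{\lfloor e/d\rfloor+1}q^e}.
\end{equation}
Moreover, this ring embeds in the cohomology of the Gieseker variety of rank $d$ and second Chern class $n$, as the subring of symmetric polynomials in the squares of the tautological Chern roots.
\end{theorem}

The group $\GG=\CC^*\times\Sp_{2m}$ acts on $M_d(n)$. An element $t\in\CC^*$ sends $(X,Y,u)$ to $(t^2X,t^{-2}Y,tu)$, and $\Sp_{2m}$ acts on $(u_1,\dots,w_m)$ through its defining representation. Let $\hbar$ be the weight $t\mapsto t^2$, and let $\pm a_1,\dots,\pm a_m$ be the weights of $\CC^{2m}$. Let $\hh_n^h$ be the generic cyclotomic Sergeev algebra over $\rR=\ZZ[\frac12][Q_1,\dots,Q_m]$, where $h(x)=x^d+\sum_lQ_lx^{d-2l}$. We identify $\rR$ with $H^*_\GG(\mathrm{pt};\ZZ[\frac12])/(\hbar-1)$ by the formula
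\begin{equation}\label{h}
h(x)=x^\eps\prod_{l=1}^m\bigl(x^2-a_l^2+\tfrac14\bigr).
\end{equation}
Our second main result identifies the center.

\begin{theorem}\label{main}
For all $d$ and $n$ there is an isomorphism of $\rR$-algebras
$$H^*_\GG\bigl(M_d(n);\ZZ[\tfrac12]\bigr)/(\hbar-1)\ \cong\ \rZ(\hh_n^h)_{\bar0}$$
which sends $f(\phi_1^2-\frac14,\dots,\phi_n^2-\frac14)$ to $f(x_1^2,\dots,x_n^2)$ for every symmetric polynomial $f$. It identifies $H^*_\GG(M_d(n);\ZZ[\frac12])$ with the Rees algebra of $\rZ(\hh_n^h)_{\bar0}$ for the filtration given by $\deg x_i=1$ and $\deg Q_l=2l$.
\end{theorem}

In level one this gives a spin version of \cite{LeS,Va}.

\begin{corollary}\label{levelone}
Filter the Sergeev algebra $\hh_n^x$ over $\ZZ[\frac12]$ by the reflection length of permutations. Then $\gr\rZ(\hh_n^x)_{\bar0}\cong H^*(M_1(n);\ZZ[\frac12])$ as graded rings, with degrees doubled.
\end{corollary}

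Specializing the parameters corresponds to passing to fixed points. Let $F$ be a field of characteristic $p\neq2$, and let $g(x)=x^\eps\prod_l(x^2-b_l(b_l+1))$ with $b_l\in\ZZ$. Define $\gamma:\CC^*\to\GG$ by $\gamma(t)=(t,\operatorname{diag}(t^{\pm(2b_l+1)}))$. Let $\Gamma$ be the image under $\gamma$ of $\CC^*$ if $p=0$, and of the group of $p$-th roots of unity if $p>0$.

\begin{corollary}\label{blocks}
The algebra $H^*(M_d(n)^\Gamma;F)$ is isomorphic to the subalgebra of $\hh_n^g$ formed by the symmetric polynomials in $x_1^2,\dots,x_n^2$. If $d$ is odd, the superblocks of $\hh_n^g$ correspond to the connected components of the smooth affine variety $M_d(n)^\Gamma$, and the even center of each superblock is the cohomology ring of its component.
\end{corollary}

Over an algebraically closed field, $\hh_n^x$ is the tensor product of the spin group algebra of $\Sym_n$ with a Clifford algebra \cite[Chapter 13]{K}. Thus the case $d=1$ covers all spin blocks of symmetric groups in odd characteristic. For even $d$, the subalgebra in Corollary \ref{blocks} consists of the even central elements that lift to $\hh_n^h$. We do not claim that it is the whole even center for special $g$, and we do not address the conjecture of \cite{LS} on the supercocenter.

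For even $d$, the equation $\mu=1$ comes from an anti-symplectic involution of a quiver variety, of the kind considered in \cite{FJM} and \cite[\S10]{Li}. The term $u\wedge Yu$ is suggested by the reduction from the KP to the BKP hierarchy \cite{DJKM}, applied to Wilson's spaces \cite{Wi}. The embedding in Theorem \ref{cohomology} should be compared with the embedding of the graded spin Farahat--Higman algebra in \cite{TW}.

The main difficulty is to compute the Betti numbers. Since $G$ has no characters, there is no stability condition to vary, and the $\CC^*$-action is not contracting. We pass to a dual space by a topological form of the Fourier transform used in \cite{CV,Ha,Da}. We then show that a natural stratification of the dual space is perfect, in the spirit of \cite{AB}.

The paper is organised as follows. Section 2 treats the algebraic side and recalls what we need about Gieseker varieties. In Section 3 we prove that $M_d(n)$ is smooth, map a Gieseker variety into it, and study its fixed points. Section 4 computes its Betti numbers over every field. The main results are proved in Section 5.

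\section{Preliminaries}

\subsection{Cyclotomic Sergeev algebras}
We work over an integral domain in which $2$ is invertible. The affine Sergeev algebra is generated by $\Sym_n=\langle s_1,\dots,s_{n-1}\rangle$, commuting even elements $x_1,\dots,x_n$, and anticommuting odd elements $c_1,\dots,c_n$ with $c_i^2=1$. The remaining relations are $\sigma c_i=c_{\sigma(i)}\sigma$ for $\sigma\in\Sym_n$, and
$$x_ic_j=(-1)^{\delta_{ij}}c_jx_i,\qquad s_ix_i=x_{i+1}s_i-1-c_ic_{i+1},\qquad s_ix_j=x_js_i\quad(j\neq i,i+1).$$
Let $g$ be monic of degree $d$ with $g(-x)=(-1)^dg(x)$. Then $\hh_n^g$ is the quotient by the ideal generated by $g(x_1)$. It has the basis
\begin{equation}\label{pbw}
x^\beta c_I\sigma\qquad(0\le\beta_i<d,\ I\subset\{1,\dots,n\},\ \sigma\in\Sym_n),
\end{equation}
and symmetric polynomials in $x_1^2,\dots,x_n^2$ are central; see \cite[Chapters 14, 15]{K} and \cite[\S2.2]{LS}.

Let $\sP_n^{\bullet,m}$ be the set of tuples $\lambda=(\lambda^{(0)},\lambda^{(1)},\dots,\lambda^{(m)})$ of partitions of total size $n$, where $\lambda^{(0)}$ is strict, and is empty if $d$ is even. For each $k\geq1$, the interval $[(k-1)d,kd)$ contains $m+\eps$ even integers if $k$ is odd and $m$ if $k$ is even. Since strict partitions and partitions into odd parts are equinumerous,
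\begin{equation}\label{count}
|\sE_n(d)|=|\sP_n^{\bullet,m}|.
\end{equation}
Let $\mathrm K$ be an algebraic closure of the fraction field of $\rR$, and choose $a_l\in\mathrm K$ satisfying \eqref{h}. Let $\Phi(\lambda)$ be the multiset consisting of the $n$ elements
$$a_l+j-i\quad\bigl((i,j)\in\lambda^{(l)},\ 1\le l\le m\bigr),\qquad j-\tfrac12\quad\bigl(i\geq1,\ 1\le j\le\lambda^{(0)}_i\bigr).$$

\begin{theorem}[\cite{SW}]\label{semisimple}
The algebra $\mathrm K\otimes_\rR\hh_n^h$ is semisimple, and its simple supermodules are indexed by $\sP_n^{\bullet,m}$. A symmetric polynomial in the $x_i^2$ acts on the module indexed by $\lambda$ by its value on the multiset $\{\varphi^2-\frac14\mid\varphi\in\Phi(\lambda)\}$.
\end{theorem}

In particular, the even center of $\mathrm K\otimes_\rR\hh_n^h$ has dimension $|\sP_n^{\bullet,m}|$.

The next lemma adapts the method of \cite{Br,Ru}; we include a proof because we need it in even level as well. For a tuple or multiset $\alpha$ of non-negative integers, let $|\alpha|$ be its sum and put $k(\alpha)=\sum_i\lfloor\alpha_i/d\rfloor$. For $\nu\in\sP_n(d)$ put
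$$\tau(\nu)=\bigl(|\nu|-k(\nu),\ k(\nu),\ \#\{j\mid\nu_j\neq0\}\bigr),$$
and order such triples lexicographically.

\begin{lemma}\label{triangular}
For each $\nu\in\sP_n(d)$ there is an element $b_\nu$ of the basis \eqref{pbw}, whose permutation has reflection length $k(\nu)$, with the following property. Its coefficient in $\sm_\nu(x)$ is $1$, and for $\kappa\in\sP_n(d)\setminus\{\nu\}$ its coefficient in $\sm_\kappa(x)$ is $0$ unless $\tau(\kappa)>\tau(\nu)$. Hence any subset of the $\sm_\nu(x)$ is a basis of a direct summand of the module $\hh_n^g$.
\end{lemma}

\begin{proof}
Filter $\hh_n^g$ by degree in the $x_i$. In the associated graded algebra we have $x_i^d=0$ and $\sigma x_i=x_{\sigma(i)}\sigma$. Put $\Delta_{ji}=\sum_{r=0}^{d-1}x_j^rx_i^{d-1-r}$. The defining relations give
$$x_{i+1}^d=s_ix_i^ds_i+(\Delta_{i,i+1}+\Delta'_{i,i+1}c_ic_{i+1})s_i,$$
where $\Delta'_{i,i+1}$ is a form of degree $d-1$ in $x_i,x_{i+1}$. By induction, $x_i^d$ has filtration degree at most $d-1$, and its image in degree $d-1$ is
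$$D_i=\sum_{j<i}(\Delta_{ji}+\Delta'_{ji}c_jc_i)\,(j\ i).$$
Write $\alpha_i=k_id+r_i$ with $0\le r_i<d$. Then $x^\alpha$ has filtration degree at most $|\alpha|-k(\alpha)$, and its image in this degree is $\prod_ix_i^{r_i}D_i^{k_i}$.

Each term of this product involves $k(\alpha)$ transpositions, so their product $\sigma$ has reflection length at most $k(\alpha)$. Suppose that equality holds. Then the transpositions are the edges of a forest whose components are the cycles $B$ of $\sigma$, and $\sum_{i\in B}k_i=|B|-1$. Moving all permutations to the right replaces this forest by another one with the same components.

A product of the $c_jc_i$ over a nonempty set of edges of a forest is not a scalar. So the part of the term without Clifford generators uses $\Delta_{ji}$ on every edge. Since $(x_i-x_j)\Delta_{ji}=0$, induction on leaves computes this part. It is $\prod_Bf_B\cdot\sigma$, where $f_B$ is the sum of all monomials in $\{x_i\}_{i\in B}$ with exponents less than $d$ and of degree
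$$(|B|-1)(d-1)+\sum_{i\in B}r_i=\sum_{i\in B}\alpha_i-(|B|-1).$$

Given $\nu$, choose $\sigma$ with cycles $B_j$ of lengths $\lfloor\nu_j/d\rfloor+1$. Choose a basis element $b_\nu=x^\beta\sigma$ such that $x^\beta$ has degree $\nu_j-(|B_j|-1)$ in the variables of $B_j$. Suppose that $b_\nu$ occurs in $\sm_\kappa(x)$ and $\tau(\kappa)\le\tau(\nu)$. By the above, the first two entries of $\tau(\kappa)$ and $\tau(\nu)$ agree, and every contributing monomial $x^\alpha$ satisfies $\sum_{i\in B_j}\alpha_i=\nu_j$ for all $j$. Comparing the third entries, we see that $\kappa=\nu$ and that $\alpha$ is supported on at most one index $i$ in each $B_j$. Finally, $D_i^{|B_j|-1}$ produces a given cycle on $B_j$ only if $i=\max B_j$, and then exactly once. Thus the coefficient is $1$.
\end{proof}

\begin{corollary}\label{generic}
The elements $\sm_\nu(x)$, $\nu\in\sE_n(d)$, form an $\rR$-basis of $\rZ(\hh_n^h)_{\bar0}$, which is a direct summand of the $\rR$-module $\hh_n^h$.
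\end{corollary}

\begin{proof}
These elements are even and central, and they span a direct summand. By \eqref{count} and Theorem \ref{semisimple}, they span the even center after tensoring with $\mathrm K$.
\end{proof}

\subsection{Gieseker varieties}\label{gieseker}
Let $L=\CC^n$, and let $\cC_d(n)$ be the quotient by $\GL(L)$ of the variety
$$\{(x,y,I,J)\in\End(L)^2\times\Hom(\CC^d,L)\times\Hom(L,\CC^d)\mid[x,y]+IJ=1\}.$$
It carries a tautological bundle $\cL$. The torus $A=\CC^*\times(\CC^*)^d$ acts on it, with weights $\pm\hbar$ on $x,y$ and weights $\alpha_1,\dots,\alpha_d$ on $\CC^d$. Hyperk\"ahler rotation \cite{Na} gives a diffeomorphism from $\cC_d(n)$ to the Gieseker variety, compatible with $\cL$ and with the compact form of $A$. We use the following facts.
\begin{enumerate}
\item[(G1)] The group $H^*(\cC_d(n);\ZZ)$ is free and concentrated in even degrees, and $H^{2j}$ has rank $\#\{\nu\in\sP_n(d)\mid|\nu|=j\}$ \cite[\S3]{NY}.
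\item[(G2)] The ring $H_A^*(\cC_d(n);\ZZ)$ is generated over $H_A^*(\mathrm{pt})$ by the Chern classes of $\cL$ \cite{MN}.
\item[(G3)] Suppose a torus acts through $A$, with $\hbar\neq0$ and with the $\alpha_l$ distinct modulo $\ZZ\hbar$. Then its fixed points are isolated and are indexed by $d$-tuples of partitions $(\kappa^{(l)})$ of total size $n$. The weights of $\cL$ at such a point are $\alpha_l+(j-i)\hbar$ for $(i,j)\in\kappa^{(l)}$ \cite[\S3]{NY}.
\end{enumerate}

\begin{lemma}\label{typeA}
For any field $\kk$, the polynomials $\sm_\nu$, $\nu\in\sP_n(d)$, in the Chern roots of $\cL$ form a basis of $H^*(\cC_d(n);\kk)$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the degenerate cyclotomic Hecke algebra over $\ZZ[\alpha_1,\dots,\alpha_d]$ with cyclotomic polynomial $\prod_l(x-\alpha_l)$. It is free and generically semisimple, and its central characters are given by the multisets in (G3) with $\hbar=1$ \cite[\S6]{AMR}. By (G1)--(G3) and localization, $H_A^*(\cC_d(n);\ZZ)$ is the ring of symmetric polynomials over $H_A^*(\mathrm{pt})$ modulo those vanishing at all fixed points. So there is a homomorphism $H_A^*(\cC_d(n);\ZZ)\to\mathcal H$ with $\hbar\mapsto1$ and $\sm_\nu\mapsto\sm_\nu(x)$.

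The $\sm_\nu(x)$ are linearly independent over $\kk[\alpha_1,\dots,\alpha_d]$ in $\kk\otimes\mathcal H$ by \cite[\S3]{Br}. Hence the homogeneous classes $\sm_\nu$ are linearly independent over $H_A^*(\mathrm{pt};\kk)$. By (G1), they span a submodule with the same Hilbert series as $H_A^*(\cC_d(n);\kk)$. They therefore form a basis, and so do their images in ordinary cohomology.
\end{proof}

\section{The varieties $M_d(n)$}

We shall use the identities $(u\otimes w)^*=-w\otimes u$, $\tr(u\otimes w)=\omega(w,u)$ and $(u\otimes w)A=u\otimes A^*w$. Throughout the rest of the paper we put
$$S=X-u\otimes u.$$
The equation $\mu=1$ is then equivalent to
\begin{equation}\label{CM}
[S,Y]+\sum_iu_i\wedge w_i-2\,Yu\otimes u=1.
\end{equation}
For $Z\in\fp$ we have $\tr(Z\,u\wedge w)=2\omega(w,Zu)$, and therefore
\begin{equation}\label{pairing}
\tr(Z\mu)=\tr\bigl(Y([Z,X]-u\otimes Zu-Zu\otimes u)\bigr)+2\sum_i\omega(w_i,Zu_i).
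\end{equation}
The operator multiplying $Y$ here lies in $\fk$ and equals $ZS-S^*Z$.

\begin{proposition}\label{smooth}
The group $G$ acts freely on $\mu^{-1}(1)$, and $\mu$ is a submersion along $\mu^{-1}(1)$. Hence $M_d(n)$ is a smooth affine variety of pure dimension $2nd$.
\end{proposition}

\begin{proof}
A subspace $V'$ which is stable under $S$ and $Y$ and contains $Yu$ and all $u_i,w_i$ equals $V$. Indeed, \eqref{CM} gives $[S,Y]=1$ on $V/V'$, and we may take the trace. Applying this to the fixed space of an element of the stabilizer shows that the action is free.

Suppose that $Z\in\fp$ is orthogonal to the image of the differential of $\mu$. Varying $X$, $Y$, $w_i$ and $u_i$ gives $[Y,Z]=0$, $ZS=S^*Z$ and $Zu_i=Zw_i=0$. If $d$ is odd, varying $u$ then gives $ZYu=0$. So the first paragraph applies to $\ker Z$, and $Z=0$. The dimension is $(\dim\fp+\dim\fk+2nd)-\dim\fp-\dim G=2nd$.
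\end{proof}

\begin{proposition}\label{chart}
There are an open subset $\cC^+\subset\cC_d(n)$, whose inclusion is a homotopy equivalence, and a continuous map $\cC^+\to M_d(n)$ under which $\cV$ pulls back to $\cL\oplus\cL^*$.
\end{proposition}

\begin{proof}
Let $\cC^+$ be the subset where all eigenvalues of $y$ have positive real part. Translating $y$ by real scalars shows that its inclusion is a homotopy equivalence.

Take $V=L\oplus L^*$, and write vectors as pairs $(\mathbf a,\mathbf b)$ of a column and a row, with $\omega((\mathbf a,\mathbf b),(\mathbf a',\mathbf b'))=\mathbf b\mathbf a'-\mathbf b'\mathbf a$. Given a point of $\cC^+$, put $Y(\mathbf a,\mathbf b)=(y\mathbf a,-\mathbf by)$. Define $u_i=(\mathbf a_i,\mathbf b_i)$, $w_i=(\mathbf a_i',\mathbf b_i')$ and $u=(\mathbf a_0,\mathbf b_0)$ by requiring that
$$I=(\mathbf a_i,\ -\mathbf a_i',\ -2y\mathbf a_0),\qquad J=(\mathbf b_i',\ \mathbf b_i,\ \mathbf b_0)^{\mathsf t}.$$
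The last entries are absent, and $u=0$, if $d$ is even. Let $X_0\in\fp$ be block diagonal with $L$-block $x+\mathbf a_0\mathbf b_0$. For $X=X_0$, the $L$-block of $\mu$ is
$$[x+\mathbf a_0\mathbf b_0,y]-\mathbf a_0\mathbf b_0y-y\mathbf a_0\mathbf b_0+\sum_i(\mathbf a_i\mathbf b_i'-\mathbf a_i'\mathbf b_i)=[x,y]+IJ=1.$$
Since $\mu\in\fp$, the $L^*$-block is also $1$. As $y$ and $-y$ have disjoint spectra, $\ad Y$ is invertible on the off-diagonal part of $\fp$. So there is a unique off-diagonal $X_1\in\fp$ such that $X=X_0+X_1$ solves $\mu=1$. The construction is continuous and $\GL(L)$-equivariant.
\end{proof}

Let $T=\CC^*\times(\CC^*)^m$ be the standard maximal torus of $\GG$.

\begin{proposition}\label{fixed}
The fixed points of $T$ on $M_d(n)$ are isolated. For each of them there is $\lambda\in\sP_n^{\bullet,m}$ such that, after setting $\hbar=1$, the weights of $\cV$ are $\pm\varphi$ for $\varphi\in\Phi(\lambda)$.
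\end{proposition}

\begin{proof}
At a fixed point, $V$ is a self-dual $T$-module. Equation \eqref{CM} defines a point of $\cC_d(2n)$ for which the columns of $I$ are $u_i$, $w_i$ and, if $d$ is odd, $Yu$. This point is fixed by $T$ acting with framing weights $a_i$, $-a_i$ and, if $d$ is odd, $-\hbar/2$. Thus (G3) applies.

Let $\lambda^{(i)}$ be the partition attached to $a_i$. By self-duality, the weights attached to $-a_i$ are the negatives of those attached to $a_i$. The remaining weights are $(c-\frac12)\hbar$, where $c$ runs over the contents of a partition, and this multiset of contents is stable under $c\mapsto1-c$. Counting boxes on each diagonal shows that the partition has Frobenius coordinates $(r_1,r_2,\dots\mid r_1-1,r_2-1,\dots)$. Taking $\lambda^{(0)}=(r_1,r_2,\dots)$ gives the asserted weights.

Up to duality, the tangent space of $M_d(n)$ at our point has character
$$\chi=\fp\,e^{\hbar}+\fk\,e^{-\hbar}+V\Bigl(\sum_i(e^{a_i}+e^{-a_i})+\eps e^{\hbar/2}\Bigr)-\fp-\fk.$$
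Hence $\chi+\chi^*=\End(V)(e^\hbar+e^{-\hbar}-2)+\Hom(\CC^d,V)+\Hom(V,\CC^d)$. This is the tangent character of $\cC_d(2n)$, which has no zero weight by (G3). So the fixed point is isolated.
\end{proof}

\section{The Betti numbers of $M_d(n)$}

In this section $\kk$ is an arbitrary field. For a $G$-stable locally closed semialgebraic subset $E$ of a complex $G$-variety, let $\sH_*(E)$ be its equivariant Borel--Moore homology with coefficients in $\kk$ \cite{EdG}, graded as the homology of the stack $E/G$. We use the following standard properties.
\begin{itemize}
\item The group $\sH_*(E)$ depends only on the quotient stack and satisfies the K\"unneth formula. We write $\approx$ for an isomorphism of quotient stacks.
\item If $E$ is a complex manifold, then $\sH_{2(\dim E-\dim G)-j}(E)=H^j_G(E;\kk)$.
\item A closed subset and its complement give a long exact sequence. Pushforward from closed subsets commutes with restriction to open subsets.
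\item A bundle of complex affine spaces of rank $r$ shifts degrees by $2r$. A bundle of closed real half-spaces, such as a product with a half-open interval, has $\sH_*=0$.
\end{itemize}
We put $P(E)=\sum_i\dim\sH_i(E)\,q^{i/2}$.

\subsection{The dual space}
Let $\Sigma_n$ be the variety of tuples $(Z,X,u,u_1,\dots,u_m)$, with $Z,X\in\fp$ and with $u=0$ if $d$ is even, such that
\begin{equation}\label{Sigma}
[Z,X]=u\otimes Zu+Zu\otimes u,\qquad Zu_1=\dots=Zu_m=0.
\end{equation}
The first equation is equivalent to $ZS=S^*Z$. For $\Omega\subset\CC$, let $\Sigma_n^\Omega$ be the subset where the spectrum of $Z$ lies in $\Omega$. We abbreviate $\Sigma_n^{\{z\}}$ to $\Sigma_n^z$.

Recall the classification of the $G$-orbits in $\fp$. For $Z\in\fp$, the space $V$ is an orthogonal sum of \emph{blocks} $\CC^2\otimes\CC[\zeta]/(\zeta^k)$. On such a block $Z$ acts by $z+\zeta$, and $\omega$ is the symplectic form of $\CC^2$ followed by the coefficient of $\zeta^{k-1}$. The pairs $(z,k)$ determine the orbit. We call $Z$ \emph{regular} if it has only one block for each eigenvalue. This is an open condition, indicated by the superscript $\reg$.

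Give $\CC^2\otimes\zeta^j$ the weight $2j-k+1$, and let $W_a$ be the span of the vectors of weight at least $a$. This is the weight filtration of the nilpotent part $Z_{\rm nil}$ of $Z$. It is preserved by the centralizer of $Z$, and $W_a^\perp=W_{1-a}$. Let $V_z$ be the generalized eigenspaces of $Z$, and put
$$U(Z)=(W_0\cap V_0)\oplus\bigoplus_{z\neq0}(W_1\cap V_z).$$
A block contributes $2\lceil k/2\rceil$ to $\dim U(Z)$ if $z=0$, and $2\lfloor k/2\rfloor$ otherwise.

\begin{lemma}\label{fibre}
{\rm(i)} The first equation in \eqref{Sigma} has a solution $X$ if and only if $u\in U(Z)$. The solutions then form an affine space over the centralizer $\fp^Z$.

{\rm(ii)} At every point of $\Sigma_n$, the operator $S$ preserves $W$, and $\gr S$ commutes with $\gr Z$.
\end{lemma}

\begin{proof}
(i) The subspace $[Z,\fp]$ is the orthogonal complement of $\fk^Z$ in $\fk$. So a solution exists if and only if $\omega(Yu,Zu)=0$ for all $Y\in\fk^Z$. If $u\in U(Z)$, this holds because $Yu\in W_0$ and $Zu\in W_1$.

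Conversely, let $u'$ be the component of $u$ in one block, and take $Y\in\mathfrak{sl}_2\otimes\CC[\zeta]/(\zeta^k)$ supported on that block. We find that $(z+\zeta)f(u')\equiv0\pmod{\zeta^k}$ for every quadratic form $f$ on $\CC^2$. Hence $u'$ is divisible by $\zeta^{\lfloor k/2\rfloor}$ if $z=0$, and by $\zeta^{\lceil k/2\rceil}$ otherwise. This says that $u\in U(Z)$.

(ii) We have $[Z,S]=2\,u\otimes Zu$. By (i), this operator raises weights by at least $1$, and its components $V_z\to V_z$ raise them by at least $2$. For $z\neq z'$, the operator $\ad Z$ has a filtration-preserving inverse on $\Hom(V_z,V_{z'})$. So these components of $S$ raise weights. On $\End V_z$ we have $\ad Z=\ad Z_{\rm nil}$, which is injective on each negative weight space by $\mathfrak{sl}_2$-theory. So the components $V_z\to V_z$ of $S$ preserve $W$. Since $\gr Z$ is the scalar $z$ on $\gr V_z$, the claim follows.
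\end{proof}

By (ii), each point of $\Sigma_n$ has a \emph{joint spectrum}, namely the multiset of joint eigenvalues $(x,z)$ of $\gr S$ and $\gr Z$.

Let $E\subset\Sigma_n$ be a subset defined by a $G$-invariant condition on $Z$. For an open disc $D\subset\CC$, let $E(D)$ be the open subset of $E$ where the spectrum of $S$ lies in $D$.

\begin{lemma}\label{contract}
The following restriction and pushforward maps are isomorphisms:
\begin{align*}
\sH_*(E)&\to\sH_*(E(D)),&\sH_*(\Sigma_n^{[0,\infty)})&\to\sH_*(\Sigma_n^{[0,1)}),\\
\sH_*(\Sigma_n^0)&\to\sH_*(\Sigma_n^{[0,1]}),&\sH_*(\Sigma_n^{0,\reg})&\to\sH_*(\Sigma_n^{[0,1],\reg}).
\end{align*}
\end{lemma}

\begin{proof}
The equations \eqref{Sigma} are invariant under adding a scalar to $X$, under $(X,u)\mapsto(r^2X,ru)$, and under $Z\mapsto rZ$, where $r>0$. We may thus assume that $D$ is the unit disc. In each case, the complement of the smaller set is a product with a half-open interval, whose coordinate is the spectral radius of $S$ or of $Z$.
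\end{proof}

\begin{proposition}\label{fourier}
We have $\sH_i(\Sigma_n^{[0,1)})\cong H^{\rm BM}_{i+4n(m+1)}(M_d(n);\kk)$.
\end{proposition}

\begin{proof}
{\it Step 1.} Let $N=\fk\times V^m$ be the space of the variables $(Y,w_1,\dots,w_m)$. Let $B$ be the set of all tuples as in Definition \ref{def}, together with $Z\in\fp$, such that $\re\tr Z(1-\mu)\geq0$.

Forgetting $Z$, we see that the complement of the closed subset $\mu^{-1}(1)\times\fp$ in $B$ is a bundle of half-spaces. Now forget the coordinates in $N$ instead, and put $\Sigma^{\geq}=\Sigma_n\cap\{\re\tr Z\geq0\}$. By \eqref{pairing}, the function $\tr Z\mu$ is linear on $N$, and it vanishes identically exactly over $\Sigma_n$. So the complement of the closed subset $\Sigma^\geq\times N$ in $B$ is also a bundle of half-spaces. Since $\dim N-\dim\fp=2n(m+1)$, we obtain
$$\sH_i(\Sigma^\geq)\cong\sH_{i+4n(m+1)}(\mu^{-1}(1))=H^{\rm BM}_{i+4n(m+1)}(M_d(n);\kk).$$

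{\it Step 2.} By Lemma \ref{contract}, it remains to prove that $\sH_*(\Sigma^\geq\setminus\Sigma_n^{[0,\infty)})=0$. Consider the following functions on $\fp$, in order: the multiplicity of the eigenvalue $0$, the number of distinct nonzero eigenvalues, $\sum_j\rank Z_{\rm nil}^j$, and the number of non-real eigenvalues. Each is semicontinuous where the preceding ones are constant. Their common level sets $E$ are therefore the successive differences of a finite filtration of $\fp$ by closed subsets.

On such a set $E$, the eigenvalues and spectral projectors vary continuously, and the block sizes are locally constant. By Lemma \ref{fibre}(i), $\Sigma_n$ restricts over $E$ to an affine bundle over a complex vector bundle. So it suffices to show that $\sH_*(E')=0$, where $E'$ is the set of $Z\in E$ such that $\re\tr Z\geq0$ and the spectrum of $Z$ is not contained in $[0,\infty)$.

Suppose that the elements of $E$ have non-real eigenvalues. Adding a common real number to all the non-real eigenvalues preserves $E$, and identifies $E'$ with $[0,\infty)\times(E'\cap\{\re\tr Z=0\})$. Otherwise, every element of $E'$ has both negative and positive eigenvalues. Multiplying all the negative eigenvalues by a common positive number then identifies $E'$ with $(0,1]\times(E'\cap\{\tr Z=0\})$. In both cases $\sH_*(E')=0$.
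\end{proof}

Let $z\in\{0,1\}$, and let $\lambda$ be a partition of $n$. Let $\Sigma^z_\lambda\subset\Sigma^z_n$ be the stratum where the blocks of $Z$ have sizes $\lambda_i$. Put
$$e^0_k=2m+2\eps\lceil k/2\rceil,\qquad e^1_k=2\eps\lfloor k/2\rfloor.$$
By Lemma \ref{fibre}(i), $\Sigma_\lambda^z$ is a manifold which fibers over the orbit of $Z$ with contractible fibers. The maps $\ad Z:\fp\to\fk$ and $\ad Z:\fk\to\fp$ have the same rank, so $\dim\fk^Z-\dim\fp^Z=2n$. Hence
\begin{equation}\label{dim}
\dim\Sigma_\lambda^z-\dim G=\sum_i(e^z_{\lambda_i}-2\lambda_i).
\end{equation}
The centralizer of $Z$ in $G$ has reductive part $G_\lambda=\prod_k\Sp_{2r_k}$, where $r_k$ is the multiplicity of $k$ in $\lambda$. Thus $\sH_*(\Sigma^z_\lambda)$ is a shift of $H^*(BG_\lambda;\kk)$, and it is concentrated in even degrees. The long exact sequences of the stratification therefore split. By Euler's identity $\sum_ry^r/\prod_{j=1}^r(1-q^{-2j})=\prod_{j\geq0}(1-yq^{-2j})^{-1}$, we get
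\begin{equation}\label{series}
\sum_nP(\Sigma_n^z)\,t^n=\prod_{k\geq1}\prod_{j\geq0}\frac1{1-t^kq^{e_k^z-2k-2j}}\qquad(z=0,1).
\end{equation}

\subsection{Two factorizations}
The space $\Sigma_n$ can be split along the spectrum of $Z$ or along that of $S$. We need both splittings and their compatibility.

\begin{lemma}\label{splitZ}
The locus in $\Sigma_n^{[0,1]}$ where the eigenvalue $1$ of $Z$ has multiplicity $2k$ is $\approx\Sigma_{n-k}^{[0,1)}\times\Sigma_k^1$. The spectrum of $S$ on the second factor consists of those $x$ for which $(x,1)$ is in the joint spectrum. The remaining $x$ form its spectrum on the first factor.
\end{lemma}

\begin{proof}
Decompose $V$ as the orthogonal sum of the generalized $1$-eigenspace of $Z$ and the other generalized eigenspaces. The diagonal components of \eqref{Sigma} are the equations of the two factors. The off-diagonal components determine the off-diagonal part of $X$ uniquely. The assertion on spectra follows from Lemma \ref{fibre}(ii).
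\end{proof}

\begin{lemma}\label{splitS}
Let $D_1,\dots,D_r$ be disjoint open discs, and let $n=n_1+\dots+n_r$. The open subset of $\Sigma_n$ where $S$ has $2n_i$ eigenvalues in $D_i$ for each $i$ is
$$\approx\Sigma_{n_1}(D_1)\times\dots\times\Sigma_{n_r}(D_r).$$
The spectrum of $Z$ on the $i$-th factor consists of those $z$ for which $(x,z)$ is in the joint spectrum with $x\in D_i$.
\end{lemma}

\begin{proof}
Put $\xi=\omega(u,\cdot)$ and $\eta=\omega(Z\cdot,\cdot)$. Then $\Sigma_n/G$ is the quotient by $\GL(V)$ of the space of tuples $(\omega,\eta,S,\xi,u_1,\dots,u_m)$ with the following properties. The forms $\omega$ and $\eta$ are skew, $\omega$ is nondegenerate, each $u_j$ lies in the radical of $\eta$, we have $\xi=0$ if $d$ is even, and
\begin{equation}\label{forms}
\omega(Sv,v')-\omega(v,Sv')=-2\xi(v)\xi(v'),\qquad\eta(Sv,v')=\eta(v,Sv').
\end{equation}
Let $V=\bigoplus V^i$ be the spectral decomposition of $S$ according to the discs. For $i\neq j$, the equations \eqref{forms} on $V^i\times V^j$ force $\eta$ to vanish there and determine $\omega$ uniquely. So the first assertion follows once we show that a skew solution $\omega$ of \eqref{forms} is nondegenerate if and only if all its restrictions $\omega_i$ to the $V^i$ are.

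If $v$ lies in the radical of $\omega$, then \eqref{forms} with $v'=v$ gives $\xi(v)=0$. It follows that $Sv$ also lies in the radical. So the radical is $S$-stable, and hence it is contained in the sum of the radicals of the $\omega_i$. By the same argument, the radical of $\omega_i$ is $S$-stable and killed by $\xi$. For $j\neq i$, its pairing with $V^j$ therefore satisfies $\omega(Sv,v')=\omega(v,Sv')$, and so vanishes. Thus the radical of $\omega$ is the sum of the radicals of the $\omega_i$.

For the second assertion, Lemma \ref{fibre}(ii) shows that $W_a=\bigoplus_iW^i_a$, where $W_a^i=W_a\cap V^i$, and that $\gr Z$ preserves $\gr V^i$. The spaces $W^i_a$ and $W^i_{1-a}$ are orthogonal, so their dimensions add up to at most $\dim V^i$. Summing over $i$ shows that equality holds. Hence they are each other's orthogonal complements in $V^i$, and $\gr\omega$ is nondegenerate on $\gr V^i$.

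The operator $Z_i$ on the $i$-th factor is defined by $\omega_i(Z_iv,v')=\omega(Zv,v')$ for $v,v'\in V^i$. It follows that $Z_i$ preserves the filtration $W^i$, and that $\gr Z_i$ is the restriction of $\gr Z$ to $\gr V^i$.
\end{proof}

\subsection{Perfection of the stratification}

\begin{lemma}\label{regular}
The pushforward $\sH_*(\Sigma_n^{1,\reg})\to\sH_*(\Sigma_n^{[0,1],\reg})$ is injective.
\end{lemma}

\begin{proof}
Let $E\subset\Sigma_n^{[0,1],\reg}$ be the closed subset where $Z$ has a single eigenvalue $z$, all $u_i$ vanish, and $u\in Z_{\rm nil}^{\lceil n/2\rceil}V$. Let $E_z$ be its fiber over $z$. By Lemma \ref{fibre}(i), $E$ is an affine bundle over a vector bundle over the product of $[0,1]$ with the regular nilpotent orbit. So the pushforwards from $E_0$ and from $E_1$ to $E$ are isomorphisms.

We have $E_1=\Sigma_n^{1,\reg}$. By Lemma \ref{contract}, it therefore suffices to show that $\sH_*(E_0)\to\sH_*(\Sigma_n^{0,\reg})$ is injective. Both spaces are manifolds with equivariant cohomology $H^*(B\Sp_2;\kk)=\kk[c_2]$, and the pushforward is multiplication by the Euler class of the normal bundle. At a point with $u=0$, the normal space is
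$$\bigl(Z^{\lfloor n/2\rfloor}V/Z^{\lceil n/2\rceil}V\bigr)^{\oplus\eps}\oplus(\ker Z)^{\oplus m}.$$
This is a sum of copies of the defining representation of $\Sp_2$. So the Euler class is a power of $c_2$, which is not a zero divisor.
\end{proof}

\begin{proposition}\label{inject}
The pushforward $\sH_*(\Sigma_n^1)\to\sH_*(\Sigma_n^{[0,1]})$ is injective.
\end{proposition}

\begin{proof}
Let $0\neq\alpha\in\sH_*(\Sigma_n^1)$. Order the strata of $\Sigma_n^1$ so that their initial unions are closed. Take the smallest initial union from which $\alpha$ is pushed forward, and let $\Sigma_\lambda^1$ be its last stratum. Then $\alpha$ is the image of a class whose restriction $\bar\alpha$ to $\Sigma^1_\lambda$ is nonzero.

Choose disjoint discs $D_i$, one for each part of $\lambda$. Lemma \ref{splitS} gives an open subset
$$O\approx\prod_i\Sigma_{\lambda_i}^{[0,1],\reg}(D_i)\subset\Sigma_n^{[0,1]},\qquad\text{with}\qquad O^1:=O\cap\Sigma_n^1\approx\prod_i\Sigma_{\lambda_i}^{1,\reg}(D_i).$$
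By Lemmas \ref{contract} and \ref{regular}, the map $\sH_*(O^1)\to\sH_*(O)$ is injective. It therefore suffices to prove that $\alpha|_{O^1}\neq0$.

The space $O^1$ is a manifold, and by \eqref{dim} it has the same dimension as $\Sigma_\lambda^1$. So $O^1\cap\Sigma_\lambda^1$ is open in $O^1$, by invariance of domain. On this open set, $\alpha$ and $\bar\alpha$ have the same restriction.

This set contains the point where $u$ and all $u_j$ vanish and $X$ acts on the $i$-th block of $Z$ by the center of $D_i$. The stabilizer of this point contains a maximal torus of $G_\lambda$. Since $G_\lambda$ is a product of symplectic groups, restriction from $H^*(BG_\lambda;\kk)$ to a maximal torus is injective for every field $\kk$. Hence the restriction of $\bar\alpha$ to $O^1\cap\Sigma^1_\lambda$ is nonzero.
\end{proof}

\begin{theorem}\label{bettithm}
Formula \eqref{betti} holds for the dimensions of $H^*(M_d(n);\kk)$.
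\end{theorem}

\begin{proof}
Let $C^k\subset\Sigma_n^{[0,1]}$ be the closed subset where the eigenvalue $1$ of $Z$ has multiplicity at least $2k$. We claim that $\sH_*(C^k)\to\sH_*(\Sigma_n^{[0,1]})$ is injective. We argue by descending induction on $k$, starting from $C^{n+1}=\emptyset$.

Let $\beta$ lie in the kernel, and choose disjoint discs $D_1,D_2$. Lemma \ref{splitS} gives an open subset
$$O\approx\Sigma_{n-k}^{[0,1)}(D_1)\times\Sigma_k^{[0,1]}(D_2)\subset\Sigma_n^{[0,1]},\qquad\text{with}\qquad O\cap C^k\approx\Sigma_{n-k}^{[0,1)}(D_1)\times\Sigma_k^1(D_2).$$
By Lemma \ref{contract} and Proposition \ref{inject}, the map $\sH_*(O\cap C^k)\to\sH_*(O)$ is injective. Hence $\beta$ restricts to zero on $O\cap C^k$.

By Lemma \ref{splitS}, the set $O\cap C^k$ consists of the points of $C^k\setminus C^{k+1}$ whose joint spectrum has $x\in D_2$ when $z=1$ and $x\in D_1$ when $z\neq1$. So, also under the identification
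$$C^k\setminus C^{k+1}\approx\Sigma_{n-k}^{[0,1)}\times\Sigma_k^1$$
of Lemma \ref{splitZ}, it is the open subset $\Sigma_{n-k}^{[0,1)}(D_1)\times\Sigma_k^1(D_2)$. Restriction to this subset is an isomorphism by Lemma \ref{contract}. Thus $\beta$ restricts to zero on $C^k\setminus C^{k+1}$, so it comes from $C^{k+1}$. By induction $\beta=0$, which proves the claim.

The long exact sequences of the filtration $C^\bullet$ therefore break into short exact sequences. Using Lemma \ref{contract} once more, we get
$$P(\Sigma_n^0)=P(\Sigma_n^{[0,1]})=\sum_{k=0}^nP(\Sigma_{n-k}^{[0,1)})\,P(\Sigma_k^1).$$
Together with \eqref{series}, this gives
$$\sum_nP(\Sigma_n^{[0,1)})\,t^n=\prod_{k\geq1}\ \prod_{\substack{e_k^1<f\le e_k^0\\ f\text{ even}}}\frac1{1-t^kq^{f-2k}}.$$
By Proposition \ref{fourier} and Poincar\'e duality, we pass to the cohomology of $M_d(n)$ by replacing $t^nq^j$ with $t^nq^{2nd-2n(m+1)-j}$. This turns $t^kq^{f-2k}$ into $t^kq^e$, where $e=2k(m+\eps)-f$. As $f$ varies, $e$ runs over the even integers with
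$$2(k-1)m+2\eps\lfloor k/2\rfloor\le e\le2km+2\eps\lceil k/2\rceil-2.$$
These are exactly the even integers with $(k-1)d\le e<kd$.
\end{proof}

\section{Cohomology and the center}

{\bf Proof of Theorem \ref{cohomology}}:
Let $\kk$ be a field. By Theorem \ref{bettithm}, the odd cohomology of $M_d(n)$ over $\kk$ vanishes, and $\dim H^{2j}(M_d(n);\kk)$ is the number of $\nu\in\sE_n(d)$ with $|\nu|=j$. These numbers do not depend on $\kk$, so the integral cohomology is free. The case $j=0$ shows that $M_d(n)$ is connected. The other geometric assertions are in Proposition \ref{smooth}.

Proposition \ref{chart} gives a ring homomorphism $H^*(M_d(n))\to H^*(\cC_d(n))$. For $\nu\in\sE_n(d)$, it sends $\sm_\nu(\phi)$ to the polynomial $\sm_\nu$ in the Chern roots of $\cL$. By Lemma \ref{typeA}, the classes $\sm_\nu(\phi)$ are therefore linearly independent over every field. So they form a basis over every field, and hence over $\ZZ$. The homomorphism is then injective, with the asserted image.
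\qed

\medskip
{\bf Proof of Theorem \ref{main}}:
Write $M=M_d(n)$, and use coefficients $\ZZ[\frac12]$. For $\nu\in\sE_n(d)$, let $\tilde\sm_\nu\in H_\GG^{2|\nu|}(M)$ be obtained from $\sm_\nu(x)$ by substituting $\phi_i^2-\hbar^2/4$ for $x_i^2$. This class restricts to $\sm_\nu(\phi)$ in ordinary cohomology. By Theorem \ref{cohomology} and the Leray--Hirsch theorem, the $\tilde\sm_\nu$ form a basis of $H^*_\GG(M)$ over $H^*_\GG(\mathrm{pt})$. The same holds for every closed subgroup of $\GG$.

Let $\Lambda=\rR[z_1,\dots,z_n]^{\Sym_n}$. By this and Corollary \ref{generic}, we have two surjections
$$\pi_1:\Lambda\to H^*_\GG(M)/(\hbar-1),\quad z_i\mapsto\phi_i^2-\tfrac14,\qquad\qquad\pi_2:\Lambda\to\rZ(\hh_n^h)_{\bar0},\quad z_i\mapsto x_i^2.$$
Both targets are free $\rR$-modules of rank $|\sE_n(d)|$. It is therefore enough to show that the kernels agree after tensoring with $\mathrm K$.

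For $\lambda\in\sP_n^{\bullet,m}$, let $\mathrm{ev}_\lambda:\mathrm K\otimes_\rR\Lambda\to\mathrm K$ be evaluation at $\{\varphi^2-\frac14\mid\varphi\in\Phi(\lambda)\}$. By Theorem \ref{semisimple}, the kernel of $\mathrm K\otimes\pi_2$ is $\bigcap_\lambda\ker\mathrm{ev}_\lambda$.

The homomorphism $H_T^*(\mathrm{pt})\to\mathrm K$ given by $\hbar=1$ and the chosen $a_l$ kills no nonzero weight of $T$. The localization theorem and Proposition \ref{fixed} thus give
$$\mathrm K\otimes_\rR H^*_\GG(M)/(\hbar-1)\cong\mathrm K\otimes_{H_T^*(\mathrm{pt})}H_T^*(M)\cong\bigoplus_{M^T}\mathrm K.$$
In particular, $|M^T|=|\sE_n(d)|$. Since $\pi_1$ is surjective, distinct fixed points give distinct characters of $\mathrm K\otimes_\rR\Lambda$. By Proposition \ref{fixed}, each of these characters is some $\mathrm{ev}_\lambda$, and by \eqref{count} every $\lambda$ occurs. Hence the kernel of $\mathrm K\otimes\pi_1$ is also $\bigcap_\lambda\ker\mathrm{ev}_\lambda$. This proves the isomorphism.

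Finally, $\hbar$ is not a zero divisor in the graded ring $H^*_\GG(M)$. So this ring is the Rees algebra of its quotient by $\hbar-1$, filtered by the images of the $H^{2j}_\GG(M)$. The ring $H^*_\GG(M)$ is generated by $\hbar$ and the elementary symmetric polynomials in the $\phi_i^2-\hbar^2/4$ and in the $a_l^2-\hbar^2/4$. Hence the image of $H^{2j}_\GG(M)$ consists of the polynomials of degree at most $j$ in the $Q_l$ and the $x_i^2$ which are symmetric in the latter. This is the stated filtration.
\qed

\medskip
{\bf Proof of Corollary \ref{levelone}}:
For $d=1$ we have $\GG=\CC^*$. Setting $\hbar=0$ in Theorem \ref{main} identifies $H^*(M_1(n);\ZZ[\frac12])$ with the associated graded ring of the even center, for the filtration whose $j$-th term is spanned by the $\sm_\nu(x)$ with $|\nu|\le j$.

In this case $x_i=\sum_{j<i}(1+c_jc_i)(j\ i)$, so $\sm_\nu(x)$ involves only permutations of reflection length at most $|\nu|=k(\nu)$. Given a nonzero combination of the $\sm_\nu(x)$, choose $\nu$ occurring in it with $\tau(\nu)$ maximal. Then $|\nu|$ is maximal, and by Lemma \ref{triangular} the combination involves $b_\nu$, whose permutation has reflection length $|\nu|$. So the two filtrations of the even center coincide.
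\qed

\medskip
{\bf Proof of Corollary \ref{blocks}}:
Let $H_\Gamma^*(\mathrm{pt};F)\to F$ be the homomorphism which sends $\hbar$ to $1$ and, if $p>0$, kills the generator of degree one. It sends $a_l$ to $b_l+\frac12$, and so it specializes $h$ to $g$. By the localization theorem for $\Gamma$, the Leray--Hirsch theorem and Theorem \ref{main}, we have isomorphisms of algebras
$$H^*(M_d(n)^\Gamma;F)\cong F\otimes_{H_\Gamma^*(\mathrm{pt})}H^*_\Gamma(M_d(n);F)\cong F\otimes_\rR\rZ(\hh_n^h)_{\bar0}.$$
By Corollary \ref{generic}, the last algebra embeds in $\hh_n^g$ as the subalgebra of symmetric polynomials in the $x_i^2$.

For odd $d$, this subalgebra is $\rZ(\hh_n^g)_{\bar0}$ by \cite{Ru}; alternatively, both have dimension $|\sP_n^{\bullet,m}|$ by \cite[\S4.3]{LS}. The primitive idempotents of $H^*(M_d(n)^\Gamma;F)$ correspond to the connected components of $M_d(n)^\Gamma$, and the last assertion follows.
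\qed

\begin{example}
Let $n=1$ and $d=2m$. Then $X$ is a scalar and $Y$ is unconstrained. So $M_{2m}(1)$ is a vector bundle over $\Sp_{2m}/(\Sp_2\times\Sp_{2m-2})$, and it is homotopy equivalent to the quaternionic projective space $\mathbb{HP}^{m-1}$. Its equivariant cohomology is generated by $\phi^2$, subject to the relation $\prod_l(\phi^2-a_l^2)=0$. Theorem \ref{main} identifies this ring at $\hbar=1$ with $\rZ(\hh_1^h)_{\bar0}=\rR[x_1^2]/(h(x_1))$.
\end{example}

\end{document}
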